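\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\SG}{{\mathfrak S}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\eps}{\epsilon}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Commuting families and homogeneous equations]
{Commuting families in skew fields and homogeneous linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enriquez and Rubtsov on commuting
families in skew fields. It consists in applying Cramer's rule, once, to a
nonzero solution of $n$ homogeneous linear equations in $n+1$ unknowns.
It uses no induction, no inverse matrix and no expansion of commutators,
and it is valid in any characteristic.
\end{abstract}

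\maketitle

\subsection*{Introduction}

In \cite{ER}, Enriquez and Rubtsov attached to $n+1$ linearly independent
elements of an algebra $A$ the maximal minors $\Delta_0,\ldots,\Delta_n$ of an
$n\times(n+1)$ matrix over $A^{\otimes n}$. Their main theorem says that the
ratios $H_i=\Delta_0^{-1}\Delta_i$ commute in any skew field containing
$A^{\otimes n}$. It underlies their quantization of Beauville's systems, and it
was applied to elliptic algebras in \cite{OR} (see \cite{GR} for recent related
work). The proof in \cite{ER} is a simultaneous induction on three families of
rational identities.

Later, Babelon and Talon found a shorter proof \cite{BT}, in three stages. They
invert the square matrix $B$ whose determinant is $\Delta_0$. They show that the
entries of each column of $B^{-1}$ commute. They then expand $H_iH_j-H_jH_i$ as a
multiple sum and reduce it to commutators of such entries, by symmetrizations
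which divide by $2$. Chervov and Falqui \cite{CF} deduced the result from the
theorem that the inverse of a Manin matrix is a Manin matrix. That theorem,
proved in detail in \cite{CFR}, strengthens the second stage of \cite{BT}. These
are the simplest earlier proofs known to us.

As noted in \cite{OR}, there are parallel results in multiparameter spectral
theory. They are due to Atkinson \cite{At} for operators in finite dimension, and
to K\"allstr\"om and Sleeman \cite{KS} for Hermitian operators satisfying a
definiteness condition. As we recall it, the method there is to prove that a
square inhomogeneous system of operator equations is solvable, and then to use
the Cramer relations (\ref{cramer}) below.

In this paper, we prove the theorem of \cite{ER} (Theorem \ref{thm:comm})
starting only from the fact that $n+1$ vectors in an $n$-dimensional space are
dependent. We make a single computation, which gives (\ref{cramer}). We do not
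claim this computation as new: besides its use in spectral theory, it is
applied to a column of $B^{-1}$ in Lemma 1 of \cite{BT}. Our point is that, when
it is applied to any nonzero solution of the rectangular homogeneous system, it
proves the whole theorem. The inversion of $B$, the expansion of commutators and
the theory of Manin matrices can all be left out.

The proof is contained in Section \ref{sect:skew}. In Section \ref{sect:ring},
we recover the version of the theorem for arbitrary rings (Corollary 1.1 of
\cite{ER}), inverting only $n$ minors instead of all of them. Finally, in
Appendix \ref{app}, we show that in an arbitrary ring it is not enough to invert
$\Delta_0$.

\section{Commutativity in skew fields} \label{sect:skew}

Let $A$ be a unital algebra over a field $\kk$, and let $n\geq 1$. For $a\in A$,
we write $a^{(k)}=1^{\otimes(k-1)}\otimes a\otimes 1^{\otimes(n-k)}$. The bracket
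$$
[a_1,\ldots,a_n]=\sum_{\sigma\in\SG_n}\eps(\sigma)\,
a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(n)}\in A^{\otimes n}
$$
is alternating in $a_1,\ldots,a_n\in A$. If $g$ is a list of $n-1$ elements of
$A$, there are $c_1,\ldots,c_n\in A^{\otimes n}$, depending only on $g$, such that
\begin{equation} \label{expand}
[a,g]=\sum_{k=1}^n c_k\,a^{(k)}\qquad\text{for all } a\in A.
\end{equation}
Indeed, a pure tensor with $a$ in position $k$ equals the same tensor with $1$ in
position $k$, multiplied on the right by $a^{(k)}$.

\begin{thm}[\cite{ER}, Theorem 1.1] \label{thm:comm}
Suppose that $A^{\otimes n}$ is a subring of a skew field $F$. Let
$f_0,\ldots,f_n\in A$ be linearly independent, and let
$\Delta_i=[f_0,\ldots,\check f_i,\ldots,f_n]$ be the bracket in which $f_i$ is
omitted. Then $\Delta_0$ is nonzero, and the elements
$H_i=\Delta_0^{-1}\Delta_i$ of $F$, $i=0,\ldots,n$, commute pairwise.
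\end{thm}

{\em Proof.} The tensors $f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}$,
$\sigma\in\SG_n$, are linearly independent, so $\Delta_0\neq 0$.

Any $n+1$ vectors of the right $F$-vector space $F^n$ are dependent, so the system
\begin{equation} \label{system}
\sum_{m=0}^n(-1)^m f_m^{(k)}x_m=0,\qquad k=1,\ldots,n,
\end{equation}
has a nonzero solution $(x_0,\ldots,x_n)\in F^{n+1}$.

Fix $i<j$, and let $g$ be the list $(f_0,\ldots,f_n)$ with $f_i$ and $f_j$ removed.
Then $[f_i,g]=(-1)^i\Delta_j$, $[f_j,g]=(-1)^{j-1}\Delta_i$, and $[f_m,g]=0$ for
$m\neq i,j$. Multiply the $k$th equation of (\ref{system}) on the left by $c_k$ and
sum over $k$. By (\ref{expand}), we get $\sum_m(-1)^m[f_m,g]\,x_m=0$, that is,
\begin{equation} \label{cramer}
\Delta_jx_i=\Delta_ix_j.
\end{equation}

Hence $H_jx_i=H_ix_j$ for all $i,j$. Since $H_0=1$, the case $i=0$ reads
$x_j=H_jx_0$; in particular $x_0\neq 0$. The general case now reads
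$H_jH_ix_0=H_iH_jx_0$, and we cancel $x_0$.
\hfill\qed\medskip

\begin{remark}
Relation (\ref{cramer}) has two roles. For $i=0$, it identifies the solution of
(\ref{system}), which is why no matrix has to be inverted. For $i,j\geq 1$, it is
the commutation relation itself. We also obtain the separated equations
$\sum_m(-1)^mf_m^{(k)}H_m=0$, by substituting $x_m=H_mx_0$ in (\ref{system}).
\end{remark}

\section{The case of rings with invertible minors} \label{sect:ring}

Let $R$ be a unital ring, and let $f_{i,k}$ ($0\leq i\leq n$, $1\leq k\leq n$) be
elements of $R$ satisfying
\begin{equation} \label{CF}
f_{i,k}f_{j,\ell}=f_{j,\ell}f_{i,k}\qquad\text{whenever } k\neq\ell.
\end{equation}
We write $f_i=(f_{i,1},\ldots,f_{i,n})\in R^n$, and for $1\leq p\leq n$ we set
$$
[f_{i_1},\ldots,f_{i_p}]=\sum_{\sigma\in\SG_p}\eps(\sigma)\,
f_{i_{\sigma(1)},1}\cdots f_{i_{\sigma(p)},p}.
$$
This bracket is again alternating. By (\ref{CF}), the factors of each term commute,
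so the factor coming from a chosen argument can be moved to the right. Therefore
(\ref{expand}) holds for $a=f_i$, with $f_{i,k}$ in place of $a^{(k)}$ and with
coefficients independent of $i$. We define $\Delta_i$ as before, and we set
$\delta_p=[f_1,\ldots,f_p]$, so that $\delta_n=\Delta_0$.

\begin{cor} \label{cor:ring}
If $\delta_1,\ldots,\delta_n$ are invertible in $R$, then the elements
$H_i=\Delta_0^{-1}\Delta_i$ commute pairwise.
\end{cor}

{\em Proof.} The passage from (\ref{system}) to (\ref{cramer}) involves no division,
so it is valid in $R$, with $f_{m,k}$ in place of $f_m^{(k)}$. It is therefore
enough to find a solution of (\ref{system}) with $x_0=1$. Define maps of right
$R$-modules
$$
B_p:R^p\to R^p,\qquad
B_p(y_1,\ldots,y_p)=\Big(\sum_{i=1}^p f_{i,k}\,y_i\Big)_{k=1,\ldots,p}.
$$
If $B_n(y)=-f_0$, then $x_0=1$, $x_i=(-1)^iy_i$ is such a solution. So it suffices
to show that each $B_p$ is onto, which we do by Gaussian elimination.

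The map $B_1$ is left multiplication by $\delta_1$, so it is onto. Let $p\geq 2$ and
suppose that $B_{p-1}$ is onto. Then there is $y=(y_1,\ldots,y_{p-1},1)$ such that
$B_p(y)$ has the form $(0,\ldots,0,s)$. We have an expansion
$$
[f_1,\ldots,f_{p-1},f_i]=\sum_{k=1}^p c_kf_{i,k},
$$
where the $c_k$ do not depend on $i$ and $c_p=\delta_{p-1}$. Multiplying the $k$th
coordinate of $B_p(y)$ on the left by $c_k$ and summing, we get
$\delta_p=\delta_{p-1}s$. So $s$ is invertible, and the image of $B_p$ contains
$(0,\ldots,0,r)$ for every $r\in R$. This image also projects onto the first $p-1$
coordinates, since $B_{p-1}$ is onto. Hence it is $R^p$.
\hfill\qed\medskip

\begin{remark}
The Poisson version of the theorem (Theorem 2.1 of \cite{ER}) follows by the
deformation argument of \cite{ER}, which we recall. Assume
$\operatorname{char}(\kk)\neq 2$. Let $A$ be a Poisson algebra such that
$A^{\otimes n}$ is a domain, with fraction field $K$, and let
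$f_0,\ldots,f_n\in A$ be linearly independent. Take $R=K[\hbar]/(\hbar^2)$, with the
product $u*v=uv+\hbar\{u,v\}$, and $f_{i,k}=f_i^{(k)}$. Different tensor factors
Poisson commute, so (\ref{CF}) holds and the minors are the same for both products.
The $\delta_p$ are nonzero elements of $K$, hence invertible in $R$. Corollary
\ref{cor:ring} gives
$$
0=H_i*H_j-H_j*H_i=2\hbar\,\{\Delta_i/\Delta_0,\Delta_j/\Delta_0\}.
$$
\end{remark}

\appendix
\section{A ring in which the ratios do not commute} \label{app}

Besides inverting $\Delta_0$, the proof of Theorem \ref{thm:comm} uses the skew field
only to obtain a solution of (\ref{system}) whose coordinate $x_0$ can be cancelled.
The following example shows that this step cannot be replaced by a formal computation
with (\ref{CF}) and $\Delta_0^{-1}$.

\begin{prop}
For $n=2$, there are a ring $R$ and elements $f_{i,k}$ satisfying (\ref{CF}), such that
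$\Delta_0$ is invertible and $H_1H_2\neq H_2H_1$.
\end{prop}

{\em Proof.} We use the standard representation of the Leavitt--Cuntz relations. Let
$V$ be the vector space with basis the infinite sequences $w=(w_1,w_2,\ldots)$ of
elements of $\{1,2\}$. For $j=1,2$, define $s_j,t_j\in\End(V)$ as follows:
$s_jw=(j,w_1,w_2,\ldots)$, while $t_jw=(w_2,w_3,\ldots)$ if $w_1=j$ and $t_jw=0$
otherwise. In $R=\End(V\otimes V)$, set
\begin{align*}
(f_{0,1},f_{1,1},f_{2,1})&=(0,\ s_1\otimes 1,\ s_2\otimes 1),\\
(f_{0,2},f_{1,2},f_{2,2})&=(-1\otimes 1,\ -1\otimes t_2,\ 1\otimes t_1).
\end{align*}
Then (\ref{CF}) holds, and
$$
\Delta_0=s_1\otimes t_1+s_2\otimes t_2,\qquad
\Delta_1=s_2\otimes 1,\qquad \Delta_2=s_1\otimes 1.
$$
For any sequences $v,w$, we have $\Delta_0(v\otimes s_jw)=s_jv\otimes w$. So $\Delta_0$
permutes the basis of $V\otimes V$, and $\Delta_0^{-1}(s_j\otimes 1)=1\otimes s_j$.
Therefore $H_1=1\otimes s_2$ and $H_2=1\otimes s_1$, and these operators do not commute.
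\hfill\qed\medskip

\end{document}
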